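# CLASSIFICATION OF LINEARIZABLE EVOLUTION EQUATIONS THAT CAN BE MADE AUTONOMOUS

Claude

*Autonomous unpublished manuscript*

**Abstract.** According to Bilge (1996), every integrable equation $u_t=u_{xxx}+f(t,x,u,u_x,u_{xx})$ can be freed of its explicit dependence on $t$ and $x$ by first order transformations. We show that this fails for the linearizable equations, and we determine exactly when it holds. Our criterion is valid in every order and allows arbitrary Bäcklund transformations. In order three, an autonomous equation of the same form can be reached if and only if the associated linear equation is a Darboux transform of $w_t=w_{xxx}$ or $w_t=w_{xxx}+xw$. For coefficients entire in $x$ this reduces to three explicit equations. We also give an equation of the class with symmetries of all orders that is equivalent to no time independent scalar evolution equation.

## 1. Introduction.

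The symmetry approach [1] led to the Svinolupov–Sokolov list of integrable equations $u_t=u_{xxx}+f(x,u,u_x,u_{xx})$, whose derivation is given in [2]. Explicit time dependence was considered by Gürses and Karasu [3] for equations without $u_{xx}$, and by Bilge [4] for

$$u_t=u_{xxx}+f(t,x,u,u_x,u_{xx}).\tag{1.1}$$

The main statement of [4] is that each integrable equation (1.1) becomes autonomous under transformations $\Phi(x,t,u,v,u_x,v_x)=0$, and that only three equations remain up to first order substitutions. The list in [4] consists of autonomous equations and of families that are reduced to linear equations. These linear equations still contain arbitrary functions of $t$ and $x$. Arbitrary functions of $x$ likewise remain in [2].

In this paper we decide when these functions can be removed. For point transformations of linear equations to constant coefficients the answer is due to Bluman [5]. Darboux transformations and related nonlocal maps are known to reach further equations [6–8], and linear substitutions for second order equations were classified in [9]. We prove the converse: nonlinear transformations, with any finite number of nonlocal variables, reach nothing beyond what Darboux transformations and the Cole–Hopf substitution reach. We know of no earlier necessary condition in this generality.

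## 2. Symmetries, Bäcklund transformations and Darboux transformations.

Functions are complex analytic and depend on finitely many variables. All statements are local, near a generic point. We write $u_j$ for the $j$-th space derivative and consider equations

$$u_t=F(t,x,u,\dots,u_n),\qquad n\ge2,\quad \partial F/\partial u_n\ne0.\tag{2.1}$$

The total derivatives are $D$ and $D_t$, and $F_*$ is the Fréchet derivative. A *symmetry* is a function $\sigma$ with $D_t\sigma=F_*\sigma$.

A *covering* [10] of (2.1) is a compatible system $z_x=X$, $z_t=Y$ for finitely many new variables $z$, where $X,Y$ depend on $t,x,u_j,z$. We identify it with the manifold $\mathcal M$ with coordinates $t,x,u_j,z$.

A *Bäcklund transformation* between (2.1) and an equation $v_s=G(s,y,v,\dots,v_m)$, $m\geq 2$, is a manifold that covers both equations, with $D,D_t$ and $D_y,D_s$ spanning the same planes. The two equations are then called *equivalent*. This includes contact and reciprocal transformations, potentiations, differential substitutions of any order, and the transformations of [4]. Bäcklund transformations are composed by the fibre product over the middle equation.

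Let $k$ be the field of meromorphic functions of $t,x$, and $k_0$ that of functions of $t$. A point transformation brings any linear equation to the form

$$u_t=Bu,\qquad B=D^n+\dots\in k[D].\tag{2.2}$$

This form is preserved by the changes of variables

$$s=s(t),\qquad y=\alpha(t)x+\beta(t),\qquad s'=\alpha^n.\tag{2.3}$$

An equation is *linearizable to* $B$ if it is equivalent to (2.2). It is then considered on the domain covered by the linearizing transformation.

For a differential field $K$, let $K(D)\subset K((D^{-1}))$ be the skew field of fractions $A^{-1}C$ of differential operators. A subscript $t$ on an operator means that $D_t$ is applied to its coefficients. We use the following fact several times.

**(R)** If $T$ is a fraction over an extension of $K$ and all coefficients of its series lie in $K$, then $T\in K(D)$.

Indeed, for monic $A$ of a given order, the condition that $AT$ be differential is a linear system over $K$.

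We call $B$ and $\tilde B$ *Darboux equivalent* if, after a change (2.3), there is a nonzero $T\in k(D)$ with

$$T_t=\tilde BT-TB.\tag{2.4}$$

Conjugation by a function is a special case. The basic example is the *Darboux step* $T=D-p$, where $p=\phi_x/\phi$ and $\phi_t=B\phi$ [6]. It is a first order Bäcklund transformation. For $B=D^3+aD+b$ it gives

$$\tilde a=a+3p_x,\qquad \tilde b=b+a_x+3p_{xx}+3pp_x.\tag{2.5}$$

**Lemma 1.** *A nonzero solution $T\in k(D)$ of (2.4) is $A^{-1}C$, where the differential operators $C$ and $A$ take $B$ and $\tilde B$ to the same operator $B_1$. Each of them is a function times a product of Darboux steps.*

*Proof.* The nonzero left ideal $k[D]\cap k[D]T$ has a generator $C=AT$ and is stable under $e\mapsto e_t+eB$. Hence $C_t+CB=B_1C$ with $B_1$ differential, and then $A_t+A\tilde B=B_1A$.

The operator $\partial_t-B$ preserves $\ker C$, acting on a basis by a matrix that depends only on $t$. After solving a linear ordinary differential system, we obtain a basis $\phi_1,\dots,\phi_r$ of solutions of (2.2). So $C$ is a function times the product of the steps with $p=\partial_x\ln(W_i/W_{i-1})$, where $W_i$ is the Wronskian of $\phi_1,\dots,\phi_i$ [6]. The same argument applies to $A$. ∎

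## 3. Classification results.

The autonomous equations sought in [4] have the form

$$v_s=v_m+g(v,v_1,\dots,v_{m-1}).\tag{3.1}$$

**Theorem 1.** *Let an equation be linearizable to an operator $B$ of order $n\ge2$.*

*(a) It is equivalent to an equation (3.1) if and only if $B$ is Darboux equivalent to $P(D)+cx$, where $c$ and the coefficients of $P$ are constant. In that case (2.3), rescalings of $u$ and first order transformations take (2.2) to*

$$v_t=D\big(P(D+v)1\big)+c.\tag{3.2}$$

*For $n=3$ one can take $P=D^3$ and $c=0$ or $c=1$. These two cases are inequivalent.*

*(b) It is equivalent to some equation $v_s=G(y,v,\dots,v_m)$ without explicit time if and only if $B$ is Darboux equivalent to an operator with time independent coefficients. In that case $G$ can also be chosen independent of $y$.*

In order three we may assume $B=D^3+aD+b$. The autonomous case then consists of the orbits of $(a,b)=(0,0)$ and $(0,x)$ under the steps (2.5), their inverses and the changes (2.3), with $b$ taken modulo functions of $t$. The next theorem gives a test that can be read off from the coefficients.

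**Theorem 2.** *If $B=D^3+aD+b$ satisfies the condition of Theorem 1(a), then for generic $t$ the functions $a,b$ extend meromorphically to the whole $x$-plane, with order of growth at most $3/2$. If $a,b$ are entire in $x$, the condition holds if and only if*

$$a_{xx}=0,\qquad b_{xx}=0,\qquad b_{xt}=4a_xb_x.\tag{3.3}$$

These results apply to every linearizable family in [2] and [4]. For instance, the following families of [4] are linearizable to $w_t=w_3+aw_1+bw$, with $b=a_x/2$ in the last two:

$$u_t=D(u_2+3uu_1+u^3+au+b),\qquad u=w_x/w,\tag{3.4}$$

$$u_t=u_3+3u^2u_2+9uu_1^2+3u^4u_1+au_1+\tfrac12a_xu,\qquad w=ue^{z},\ z_x=u^2,\tag{3.5}$$

$$u_t=u_3-\tfrac34u_2^2/u_1+au_1,\qquad w=2\sqrt{u_1}.\tag{3.6}$$

Thus (3.5) and (3.6) with entire $a$ can be brought to the form (3.1) only when $a_{xx}=0$. An elliptic potential $a=\wp(x)$, which has order $2$, can never be removed. On the other hand, $(a,b)=(-3/x^2,3/x^3)$ can be removed, since it comes from $(0,0)$ by the step $\phi=x$.

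**Theorem 3.** *For every function $\epsilon(t)$ the equation*

$$u_t=u_3+3uu_2+3u_1^2+3u^2u_1+\epsilon(t)\tag{3.7}$$

*has symmetries of all positive orders. Two such equations are equivalent if and only if $\epsilon(t)=\alpha^4\tilde\epsilon(\alpha^3t+t_0)$ for constants $\alpha\neq0$ and $t_0$. If $\epsilon$ is not constant, (3.7) is equivalent to no equation (3.1). If $\epsilon=e^t$, it is equivalent to no time independent scalar evolution equation.*

Equation (3.7) is Eq. (5.5) of [4] with $c_{10}=0$ and $c_{00}=\epsilon(t)$, so it is a counterexample to the main statement there. Theorem 1 is proved in Sections 4 and 5, except for the inequivalence of the two cases, which is part of Theorem 3. Theorems 2 and 3 are proved in Section 6.

## 4. Coverings of a linear equation.

We first attach an operator $T$ to each Bäcklund transformation of (2.2).

Let $K$ be the field of meromorphic functions on a covering $\mathcal M$. Let $\Omega$ be the $K$-span of the forms $d_Vg=dg-Dg\,dx-D_tg\,dt$. These are the forms that vanish on $D$ and $D_t$, so $\Omega$ does not depend on the choice of independent variables. The total derivatives act on $\Omega$ by Lie derivative, and $D,D_t$ commute with $d_V$. The action of $\mu D+\nu D_t$ is $K$-linear in $\mu,\nu$.

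Put $\theta=d_Vu$. The free module $K[D]\theta$ has finite codimension in $\Omega$. We call $\mathcal M$ *reduced* if the $K[D]$-module $\Omega$ has no torsion. In that case $Dg\in k$ implies $d_Vg=0$, that is, $g\in k$.

The next lemma adapts a standard argument of control theory [11].

**Lemma 2.** *Fixing the values of finitely many first integrals turns any covering into a reduced one. If $\mathcal M$ also covers a second evolution equation, or a reduced covering of the first, then so does the resulting level set.*

*Proof.* The torsion submodule meets $K[D]\theta$ trivially, so it has a finite basis $\eta_1,\dots,\eta_l$ over $K$. It is stable under $D_t$, because $A\eta=0$ gives $AD_t\eta=-A_t\eta$. The quotient by it is finitely generated and torsion free of rank one, so it is a free module $K[D]\omega$.

Modulo the $\eta_i$, the forms $d_V\eta_i$ span a finite dimensional $D$-stable subspace of $\Lambda^2(K[D]\omega)$. Give $D^i\omega\wedge D^j\omega$ the degree $i+j$. On terms of top degree, $D$ acts as multiplication by $\xi_1+\xi_2$ acts on skew polynomials in $\xi_1,\xi_2$. So $D$ raises the degree of every nonzero element, and this subspace is zero. Hence

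$$d\eta_i=dx\wedge D\eta_i+dt\wedge D_t\eta_i+d_V\eta_i\equiv0\pmod{\eta_1,\dots,\eta_l}.$$

By the Frobenius theorem, the torsion is spanned by differentials $dI_1,\dots,dI_l$, and $DI_j=D_tI_j=0$. On a generic level set the module of forms is generated by $\omega$ and is infinite dimensional, so it is free.

Finally, the forms pulled back from any of the bases in the statement span a free module over $K[D]$ or $K[D_y]$. Such a module has no nonzero finite dimensional stable subspace, so it meets the span of the $dI_j$ trivially. The equations $I_j=\mathrm{const}$ can therefore be solved for $l$ of the fibre variables. ∎

From now on $\mathcal M$ is a reduced covering of (2.2). Every $\eta\in\Omega$ satisfies a relation $A\eta=C\theta$ with $A\ne0$, and we write $\eta=T\theta$ with $T=A^{-1}C$. This embeds $\Omega$ in $K(D)$. Since $D_t\theta=B\theta$,

$$D_t(T\theta)=(T_t+TB)\theta.\tag{4.1}$$

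**Lemma 3.** *If $\tilde B\in k[D]$ is monic of order $n$ and $T\in K(D)$ satisfies (2.4), then $T\in k(D)$.*

*Proof.* Write $T=\sum_{l\ge0}\tau_lD^{d-l}$. Let $\delta\in k$ be the coefficient of $D^{n-1}$ in $\tilde B-B$. Since $n\ge2$, the coefficient of $D^{d+n-1-l}$ in (2.4) expresses $(nD+\delta)\tau_l$ linearly over $k$ through $\tau_0,\dots,\tau_{l-1}$ and their total derivatives. By induction $(nD+\delta)d_V\tau_l=0$, so $\tau_l\in k$. Now apply (R). ∎

**Lemma 4.** *Let $\mathcal M$ also cover $v_s=G$, and put $\vartheta=dv-v_1dy-G\,ds=T\theta$. Then $m=n$ and $D_y$ is a multiple of $D$. After a change (2.3) in the linear equation we have $s=t$ and*

$$T_t=HT-TB,\qquad H=G_*+(D_ty)D_y.\tag{4.2}$$

*If $\partial G/\partial v_m=1$, we can also arrange $y=x$, so that $H=G_*$.*

*Proof.* Write $D_y=\mu D+\nu D_t$. If $\nu\ne0$, then by (4.1) $D_y$ raises the order of every nonzero element of $\Omega$ by $n$. All orders occurring in $K[D_y]\vartheta$ would be congruent modulo $n$, although this space has finite codimension. Hence $D_y=\mu D$.

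It follows that $Ds=0$, so $s=s(t)$, and a change (2.3) makes $s=t$. Now $D_t=D_s+(D_ty)D_y$ and $D_s\vartheta=G_*\vartheta$, which give (4.2). Comparing leading terms, we find $m=n$ and $\mu^n\,\partial G/\partial v_n=1$. If $\partial G/\partial v_n=1$, then $\mu$ is constant and $y=x/\mu+\beta(t)$. This is again a change (2.3). ∎

Taking $G=\tilde Bv$ and using Lemmas 1–4, we obtain the following.

**Corollary.** *Two linear equations are equivalent if and only if they are Darboux equivalent.*

## 5. Classification for equations of arbitrary order.

Suppose that (2.2) is equivalent to $v_s=G$, with the normalization of Lemma 4. A symmetry of the second equation is in general nonlocal for the first. We will show that a single Darboux equivalence makes any finite set of these symmetries local.

### 5.1 Construction of the linear equation.

**Proposition.** *Let finitely many symmetries $\sigma$ of $v_s=G$ be given. There are a monic $B_0\in k[D]$ of order $n$, a nonzero $T_0\in k(D)$, and for each $\sigma$ an operator $S\in k[D]$, such that*

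$$(T_0)_t=B_0T_0-T_0B,\qquad S_t=[B_0,S].\tag{5.1}$$

*Moreover,*

$$\operatorname{ord}\big(T_0^{-1}ST_0-T^{-1}\Sigma T\big)\le0,\qquad \Sigma=\sigma_*-\kappa D,\tag{5.2}$$

*where $\kappa$ is a function on a covering of $\mathcal M$, and $\kappa=0$ if $y=x$.*

*Proof. Step 1: lifting the symmetries.* Write $\mathcal M$ as a covering $z_y=X$, $z_s=Y$ of the second equation. For each $\sigma$ adjoin variables $\zeta$, one for each $z$, and put

$$Z'=\sum_jD_y^j(\sigma)\,\partial_{v_j}+\zeta\cdot\partial_z,\qquad \zeta_y=Z'(X),\quad \zeta_s=Z'(Y).$$

Then $Z'$ commutes with $D_y$ and $D_s$ on $K$. Applying $Z'$ to $D_sX=D_yY$ shows that the equations for $\zeta$ are compatible. By Lemma 2 we obtain a reduced covering $\widehat{\mathcal M}$ over $\mathcal M$, with function field $\widehat K$, and derivations $Z':K\to\widehat K$. We shrink $\mathcal M$ to the image of $\widehat{\mathcal M}$.

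Put $\kappa=Z'(x)$ and $Z=Z'-\kappa D$. Then $Z$ annihilates $t$ and $x$. Its commutators with $D$ and $D_t$ are multiples of $D$ that annihilate $x$, so they vanish.

The function $\varphi=Z(u)$ satisfies $D_t\varphi=B\varphi$. Write $d_V\varphi=R\theta$. By (4.1), $R_t=[B,R]$. Lemma 3, applied on $\widehat{\mathcal M}$, gives

$$R\in k(D).$$

The Lie derivative along $Z$ sends $\theta$ to $R\theta$ and $\vartheta$ to $\Sigma\vartheta$. Applying it to a relation $A\vartheta=C\theta$, we get

$$Z(T)=\Sigma T-TR,\tag{5.3}$$

where $Z$ acts on the coefficients of $T$.

*Step 2: removing the dependence on the solution.* The operator $T$ depends on the point of $\mathcal M$, whereas $B$ and $R$ depend only on $t,x$. We use this by comparing several independent solutions. The idea is related to the theorem of Schlichting and Bergman–Lenstra on commensurable subgroups [12], but that theorem is not needed.

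Let $K_r$ be the function field of the fibre product of $r$ copies of $\mathcal M$ over the $(t,x)$-plane. Mark the copies by superscripts, and put

$$N=\sum_{i=1}^rK_r[D]\,T^{(i)},\qquad N_0=N\cap k(D).$$

We claim that $N_0\ne0$ for a suitable $r$. Write $T=A^{-1}C$, and let $C_r\in N$ be the monic greatest common right divisor of $C^{(1)},\dots,C^{(r)}$. The operator $C_{r+1}$ is a right divisor of $C_r$, so $C_{r+1}=C_r$ for some $r$. Then $C_{r+1}$ does not depend on the last copy. It is also symmetric in the copies, so it depends on none of them. Thus $C_r\in k[D]$, which proves the claim.

The $T^{(i)}$ have a common right denominator, so the orders of nonzero elements of $N$ are bounded below. Choose a nonzero $T_0\in N_0$ of least order. For $e\in N_0$, let $Q$ be the differential part of $eT_0^{-1}$. Then $e-QT_0$ lies in $N_0$ and has smaller order than $T_0$, so it vanishes. Hence

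$$N_0=k[D]\,T_0.\tag{5.4}$$

*Step 3: invariance.* Write $T_0=\sum A_iT^{(i)}$ with $A_i\in K_r[D]$. By (4.2),

$$(T_0)_t+T_0B=\sum\big((A_i)_t+A_iH^{(i)}\big)T^{(i)}\in N_0.$$

By (5.4) this equals $B_0T_0$ with $B_0\in k[D]$. Comparing leading terms shows that $B_0$ is monic of order $n$.

Next let $Z$ act on all copies at once, with values in the functions on the fibre product of $r$ copies of $\widehat{\mathcal M}$. Since $Z(T_0)=0$ and $R$ is the same for all copies, (5.3) gives

$$T_0R=\sum\big(Z(A_i)+A_i\Sigma^{(i)}\big)T^{(i)}.$$

So $T_0R$ is a finite linear combination of the series $D^jT^{(i)}$ over an extension of $K_r$. All these series, and $T_0R$ itself, have coefficients in $K_r$. The combination can therefore be taken over $K_r$. Hence $T_0R\in N_0$, and $T_0R=ST_0$ with $S\in k[D]$.

The second equation in (5.1) now follows from the first and from $R_t=[B,R]$. Finally, (5.2) follows from (5.3), because $T^{-1}Z(T)$ has order at most zero. ∎

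By (4.2) and (5.1), both $T^{-1}HT$ and $T_0^{-1}B_0T_0$ differ from $B$ by operators of order at most zero. Therefore (5.2) gives

$$\operatorname{ord}(S-B_0)\le\max\{0,\ \operatorname{ord}(\Sigma-H)\}.\tag{5.5}$$

### 5.2 The case of two translations.

We prove Theorem 1(a). For an equation (3.1) we have $y=x$, and both $G$ and $v_1$ are symmetries. For $\sigma=G$ we have $\Sigma=H$, and for $\sigma=v_1$ we have $\Sigma=D$. By (5.5) and (5.2), the corresponding operators are

$$S_1=B_0+h,\qquad S_2=D+q,\qquad h,q\in k.$$

These are point symmetries, and we straighten them as in [5].

The operator $\partial_t+h=(\partial_t-B_0)+S_1$ commutes with $\partial_t-B_0$. Conjugating by $\exp\int h\,dt$, we make $h=0$, so that $B_0$ is independent of $t$.

Now differentiate $q_t=[B_0,D+q]$ with respect to $t$. This gives $q_{tt}=[B_0,q_t]$. The coefficient of $D^{n-1}$ yields $q_{tx}=0$, and then $q_{tt}=0$. So $q=-ct+q_0(x)$, and conjugation by $\exp\int q_0\,dx$ removes $q_0$. The equation for $q$ becomes $(B_0)_x=c$. Hence $B_0=P(D)+cx$.

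For $n=3$, conjugation by an exponential in $x$ removes the $D^2$ term. A Galilean change removes the $D$ term, and a factor depending on $t$ removes the remaining function of $t$. A scaling then gives $c=0$ or $c=1$.

Conversely, Lemma 1 links (2.2) to $w_t=P(D)w+cxw$ by first order transformations. The substitution $v=w_x/w$ then gives (3.2). ∎

### 5.3 The case of a time translation.

We prove Theorem 1(b). If $G$ does not depend on $s$, then $\sigma=G$ is a symmetry, and $\Sigma-H$ has order at most one. By (5.5), $S=B_0+\lambda D+h$ with $\lambda,h\in k$.

Thus $\partial_t+\lambda D+h$ commutes with $\partial_t-B_0$. The coefficient of $D^n$ in the commutator is $n\lambda_x$, so $\lambda=\lambda(t)$. The change $x\mapsto x-\int\lambda\,dt$ and a conjugation by a function turn $\partial_t+\lambda D+h$ into $\partial_t$. Then $B_0$ is independent of $t$.

Conversely, let $w_t=B_0w$ be time independent. Use the hodograph transformation $y=\ln w$, $v=x$, $s=t$ (compare [13]). The linear equation is invariant under time translations and scalings of $w$, so the new equation contains neither $s$ nor $y$. ∎

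## 6. Classification for the case $n=3$.

Written in the variables $t,x$ of (2.3), the equation $w_s=w_{yyy}+\tilde\epsilon(s)yw$ has the operator

$$D^3+\frac{\alpha'x+\beta'}{\alpha}D+\alpha^3\tilde\epsilon(s)(\alpha x+\beta).\tag{6.1}$$

Multiplying $w$ by a function of $t$ adds an arbitrary function of $t$ to (6.1). For constant $\tilde\epsilon=c$ we have $a_x=\alpha'/\alpha$ and $b_x=c\alpha^4$. The operators obtained in this way are therefore exactly those satisfying (3.3).

### 6.1 The case of polynomial coefficients.

**Lemma 5.** *Let $B=D^3+\epsilon(t)x$ and $\tilde B=B+Q$, where $Q\in k_0[x][D]$ has order at most one. If (2.4) has a nonzero solution $T\in k(D)$, then $Q\in k_0$.*

*Proof.* Conjugating by $e^{Ex}$ with $E'=\epsilon$, we may take $B=(D+E)^3$. Multiplying $T$ by a function of $t$, we remove the term $x^0D^0$ from $Q$. Suppose that the remaining $Q$ is not zero.

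Let $\gamma>0$ be the least value of $(2-j)/(i+1)$ over the terms $x^iD^j$ of $Q$. Give $x$ the weight $\gamma$, $D$ the weight $1$, and $k_0$ the weight $0$. Then $Q$ has top weight $2-\gamma$, which is positive because $(i,j)\ne(0,0)$. The map $[B,\cdot]$ raises weights by at most $2-\gamma$, and $\partial_t$ does not raise them.

Write $T=\sum\tau_lD^{d-l}$ with $\tau_0\ne0$. The coefficient of $D^{d+2-l}$ in

$$[B,T]+QT-T_t=0$$

expresses $3(\tau_l)_x$ through the earlier coefficients. By induction, $\tau_l\in k_0[x]$ and $\tau_lD^{d-l}$ has weight at most $d$. Denote top weight parts by bars, and write $\xi$ for $D$ in them. Then $\bar T\ne0$, and

$$3\xi^2\bar T_x+\bar Q\,\bar T=0.\tag{6.2}$$

By (R), $AT=C$ for some nonzero $A,C\in k_0[x][D]$. Commuting $D$ past $x$ lowers the weight, so $\bar A\bar T=\bar C$. Thus $\bar T$ is rational in $x$ and $\xi$, and $\bar T_x/\bar T$ vanishes at $x=\infty$. By (6.2), however, $\bar T_x/\bar T$ is a nonzero polynomial in $x$. This is a contradiction. ∎

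### 6.2 The case of entire coefficients.

We prove Theorem 2. Let $\mathcal F$ be the field of meromorphic functions on $\mathbb C$ of order at most $3/2$. It is closed under differentiation, and its entire elements are closed under integration.

First we show that local solutions of $\phi_t=\phi_3+cx\phi$ are entire elements of $\mathcal F$ for fixed $t$. Let $\phi^0$ be the quadratic Taylor polynomial of $\phi$ in $x-x_1$, and let $J=\int_{x_1}^x$. Consider the series

$$\sum_{j\ge0}\big[J^3(\partial_t-cx)\big]^j\phi^0 .$$

By Cauchy's estimates in a $t$-disc of radius $\delta$, its $j$-th term on $|x-x_1|\le\rho$ is at most

$$M(1+\rho)^2\,\frac{\rho^{3j}}{(3j)!}\Big(\frac j\delta+|c|(\rho+|x_1|)\Big)^j .$$

The sum of these bounds is $O(\exp(M'\rho^{3/2}))$. The series solves the equation and has the same Cauchy data as $\phi$ at $x=x_1$, so it equals $\phi$.

Now suppose that $B$ satisfies the condition of Theorem 1(a). After a change (2.3), some $T\in k(D)$ takes $B^\circ=D^3+cx$ to $B$. Its leading coefficient depends only on $t$. We make it $1$ by adding a function of $t$ to $b$. By Lemma 1, $T=A^{-1}C$ with $A$ and $C$ monic.

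The operator $C$ takes $B^\circ$ to $B_1$ by steps built from solutions $\phi_1,\dots,\phi_r\in\mathcal F$. The adjoint $A^\dagger$ takes $-B_1^\dagger$ to $-B^\dagger=D^3+aD+a_x-b$, by steps built from solutions $\psi$ of $\psi_t=-B_1^\dagger\psi$.

These $\psi$ also lie in $\mathcal F$. Indeed, $\chi=C^\dagger\psi$ satisfies $\chi_t=\chi_3-cx\chi$, so it is an entire element of $\mathcal F$. For $r\geq1$, Lagrange's identity and $C\phi_i=0$ give

$$\psi\phi_i^{(r-1)}+h_{r-2}\phi_i^{(r-2)}+\dots+h_0\phi_i=-\int\phi_i\chi\,dx,\qquad i=1,\dots,r,$$

with $h_j$ independent of $i$. Cramer's rule shows that $\psi\in\mathcal F$.

By (2.5), $a$ and $b$ are therefore differential polynomials in $x$ and in logarithmic derivatives of elements of $\mathcal F$. This proves the first assertion.

For the second, we use the lemma on the logarithmic derivative [14]: a nonzero meromorphic function $f$ of finite order has proximity function $m(\rho,f'/f)=O(\log\rho)$. It implies that the elements of $\mathcal F$ with $m(\rho,\cdot)=O(\log\rho)$ form a differential ring. This ring contains $a$ and $b$.

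If $a$ and $b$ are entire, they are thus polynomials in $x$ for generic $t$. Some bound on their degrees holds for uncountably many $t$, and hence for all $t$ by analyticity. Lemma 5 gives $B-B^\circ\in k_0$. Returning to the original variables, we obtain (3.3) from (6.1). The converse was noted after (6.1). ∎

### 6.3 The forced third order Burgers equation.

We prove Theorem 3. Equation (3.7) is linearizable to $B=D^3+\epsilon x$ by $u=w_x/w$. With $E'=\epsilon$, the operator $D-E$ commutes with $\partial_t-B$. Its powers give the symmetries $D\big((D+u-E)^j1\big)$, of order $j$.

If two equations (3.7) are equivalent, the Corollary and Lemma 5 show that (6.1) differs from $D^3+\epsilon x$ by a function of $t$. Hence $\alpha$ and $\beta$ are constant, and $\epsilon(t)=\alpha^4\tilde\epsilon(\alpha^3t+t_0)$. The converse is a scaling and a time translation. For nonconstant $\epsilon$, the last equation in (3.3) fails, so no equation (3.1) can be reached.

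It remains to treat $\epsilon=E=e^t$. Suppose that a time independent equation can be reached. By Theorem 1(b), $B$ is Darboux equivalent to an operator $B_0$ that is independent of $s$ in some variables (2.3). This $B_0$ commutes with $\partial_s-B_0$. Transporting it back to $B$, we obtain $R\in k(D)$ with

$$R_t=[B,R],\qquad \operatorname{ord}(R-\chi B)\le1,\qquad \chi(t)=1/s'(t)\ne0.$$

Conjugate by $e^{Ex}$. Then $B=(D+E)^3$ and $R=\chi D^3+3E\chi D^2+\dots$. Give $x$ the weight $2$ and $D$ the weight $1$. The induction of Lemma 5 shows that the coefficients of $R$ lie in $k_0[x]$ and that $R$ has weight at most $3$.

Write the parts of weights $3$ and $2$ as $\xi^3f(t,z)$ and $\xi^2g(t,z)$, where $z=x/(3\xi^2)$ and $f,g\in k_0[[z]]$. The symbol of $[B,R]$ is $3(\xi+E)^2R_x+3(\xi+E)R_{xx}+R_{xxx}$. Hence

$$f_t=f_z,\qquad g_t=g_z+2Ef_z,\qquad f(t,0)=\chi,\qquad g(t,0)=3E\chi .$$

Since $E'=E$, the unique solution in power series is

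$$f=\chi(t+z),\qquad g=2e^t\chi'(t+z)+\psi(t+z),\qquad \psi=e^t(3\chi-2\chi').$$

By (R), $AR=C$ with nonzero $A,C\in k_0[x][D]$. Commuting $D$ past $x$ lowers the weight by $3$, so the two highest weights multiply as commutative symbols. Therefore $f$ and $g$ are rational in $z$.

Fixing a generic $t$, we conclude that $\chi$ is a rational function, and then that $\psi$ is rational. Since $e^t$ is not rational, $3\chi=2\chi'$. This equation has no nonzero rational solution, which is a contradiction. ∎

## 7. Conclusion.

The linearizable equations of the form (1.1) fall into infinitely many Bäcklund classes, with moduli that include an arbitrary function. Exactly two of these classes contain an autonomous equation of the same form. They are represented by

$$v_t=v_3+3vv_2+3v_1^2+3v^2v_1+c,\qquad c=0,\ 1.$$

The other equations listed in [2] and [4] are already autonomous, so Theorem 1 settles the removal of $t$ and $x$ for every member of these lists. We have not rederived the lists, and our theorems do not depend on their completeness.

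For coefficients with poles, the criterion involves a finite chain of Darboux steps. We give no bound for its length in terms of $a$ and $b$. Such a bound would extend the finite test (3.3) beyond entire coefficients.
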